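\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\FIRE}{FIRE}
\DeclareMathOperator{\AIRE}{AIRE}
\DeclareMathOperator{\win}{win}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Exactness and limits of finite IREs]{A short proof of the characterization of exactness by invariant random equivalence relations}
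\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jard\'on-S\'anchez, Mellick, Poulin, and Wr\'obel proved that a countable group is exact precisely when its amenable invariant random equivalence relations form the weak closure of the finite ones. We give a short proof that uses only textbook probability and convexity. A single estimate for a random partition built from exponential clocks replaces small scale expanders, graph limits, and the Connes--Feldman--Weiss theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a countable group $\Gamma$. An \textbf{invariant random equivalence relation (IRE)} on $\Gamma$ is a random partition of $\Gamma$ whose law is preserved by left translation. It is \textbf{finite} if its classes are almost surely finite. It is \textbf{amenable} if it has Reiter functions that are asymptotically equivariant within each class (Definition \ref{def:ire}). IREs go back to Tucker-Drob \cite{TD} and Kechris \cite{Kec}.

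This paper reproves two theorems of Jard\'on-S\'anchez, Mellick, Poulin, and Wr\'obel \cite{JMPW}. They show that exactness of $\Gamma$ decides whether weak limits of finite IREs must be amenable.

\begin{theorem}[see Theorem \ref{thm:nonexact}]\label{thm:introN}
Every nonexact countable group carries a nonamenable IRE that is a weak limit of finite IREs.
\end{theorem}

The proof in \cite{JMPW} reduces to finitely generated groups by coinduction. It then finds small scale expanders in a Cayley graph, using the equivalence of exactness with uniform local amenability \cite{BNSWW,Elek}, which in turn rests on \cite{RWZ,Sako}. Translates of the expanders are scattered at random, in a construction credited there to Fr\k{a}czyk and Hutchcroft. The theorems of Connes--Feldman--Weiss \cite{CFW} and Schramm \cite{Sch} then show that the limit is not amenable. The same construction is used in \cite{CMP}, and we know of no other proof.

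Our argument needs none of these results. By separation of convex sets, nonexactness is witnessed by probability measures $w$ on $\Gamma$. Given $w$ and independent exponential variables $(T_y)_{y\in\Gamma}$, send each $x\in\Gamma$ to the point $y$ minimizing $T_y/w(y^{-1}x)$. The fibers of this map form a finite IRE. If a limit of these IREs were amenable, then averaging its Reiter functions over $\log T_e$ would contradict the choice of $w$. This averaging estimate, Proposition \ref{prop:key}, is the main new step.

\begin{theorem}[see Theorem \ref{thm:exact}]\label{thm:introE}
On an exact countable group, all weak limits of finite IREs are amenable.
\end{theorem}

For this direction we keep the strategy of \cite{JMPW}, which is to mark the classes, pass to a limit, and average out the marks. We only shorten its execution.

Write $\FIRE_\Gamma$ and $\AIRE_\Gamma$ for the sets of laws of finite and of amenable IREs. The same exponential variables show in a few lines that $\AIRE_\Gamma\subseteq\overline{\FIRE}_\Gamma$ for every $\Gamma$ (Proposition \ref{prop:approx}), a fact deduced in \cite{JMPW} from \cite{CFW}. We thus recover the full characterization.

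\begin{corollary}
For a countable group $\Gamma$, the equality $\overline{\FIRE}_\Gamma=\AIRE_\Gamma$ holds if and only if $\Gamma$ is exact.
\end{corollary}

\medskip\noindent
\textbf{Sources of the ideas.}
Lemma \ref{lem:clocks} and its proof are those of Coupling II of Angel and Spinka \cite[Section 2.2]{AS}, who relate it to work of Broder, Kleinberg--Tardos, and Li--El Gamal. Such couplings are a known way to turn almost invariant measures into random finite partitions, as we do in Proposition \ref{prop:approx}; see \cite[Section 7.2]{HRT}, and compare \cite[Section 4.1]{ET26}. The partition described above is a discrete version of the max-stable tessellations of Dombry and Kabluchko \cite{DK}.

Characterizations of exactness by weights appear in \cite{BNSWW,ET11,Sako}. The separation argument in Lemma \ref{lem:weights} parallels \cite[Lemma 4.1]{Elek}, whose proof Elek attributes to Cs\'oka. Our logarithmic averaging is related to the grouping of weights by order of magnitude in \cite{RWZ}, and it imitates the standard proof that amenability descends from a Maharam extension. None of these works is needed to check the proofs below.

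\section{Preliminaries}

The identity of $\Gamma$ is $e$, and the letters $S$ and $F$ always stand for nonempty finite subsets of $\Gamma$. We regard the set $\Prob(\Gamma)$ of probability measures as a subset of $\ell^1(\Gamma)$, with norm $\|\cdot\|$ and action $(g.p)(x)=p(g^{-1}x)$.

\subsection{Exactness and fields of measures}

We start from the same definition as \cite{JMPW}. Other equivalent ones can be found in \cite[Chapter 5]{BO}.

\begin{definition}
The group $\Gamma$ is \textbf{exact} if it acts by homeomorphisms on a nonempty compact metrizable space $X$ that has continuous maps $\eta_n\colon X\to\Prob(\Gamma)$ with
\[
\sup_{\xi\in X}\|g.\eta_n^\xi-\eta_n^{g.\xi}\|\longrightarrow0\qquad\text{for all }g\in\Gamma .
\]
\end{definition}

Let $M_F\coloneqq\prod_{x\in\Gamma}\Prob(xF)$, and call its elements $\mu=(\mu_x)_{x\in\Gamma}$ \textbf{fields}. This is a compact metrizable convex set, on which $\Gamma$ acts by $(g.\mu)_x=g.\mu_{g^{-1}x}$. The \textbf{variation} of $\mu$ at $x$ is
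\[
\nabla_S\mu(x)\coloneqq\sum_{s\in S}\|\mu_x-\mu_{xs}\|.
\]
It is continuous and convex in $\mu$, and $\nabla_S(g.\mu)(x)=\nabla_S\mu(g^{-1}x)$. The next statement is the standard reformulation of exactness as property A. We include its proof for completeness.

\begin{proposition}[Higson--Roe \cite{HR}]\label{prop:A}
The group $\Gamma$ is exact if and only if for all $S$ and $\eps>0$ there are $F$ and $\mu\in M_F$ with $\nabla_S\mu\leq\eps$ everywhere.
\end{proposition}

\begin{proof}
Let $\Gamma$ be exact. For large $n$, the map $\eta=\eta_n$ satisfies $\sum_{s\in S}\|\eta^\xi-s.\eta^{s^{-1}.\xi}\|\leq\eps/2$ for all $\xi$. Its image is compact in $\ell^1(\Gamma)$, so some $F\ni e$ has $\eta^\xi(\Gamma\setminus F)\leq\eps/(8|S|)$ for all $\xi$. Modify $\eta$ by moving the mass outside $F$ to $e$. The sum above is then at most $\eps$, so for any fixed $\xi$ the field $\mu_x\coloneqq x.\eta^{x^{-1}.\xi}$ is as required.

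Conversely, take $S_n\uparrow\Gamma$ and choose $F_n$ so that the compact invariant set
\[
X_n\coloneqq\{\mu\in M_{F_n}:\nabla_{S_n}\mu\leq1/n\text{ everywhere}\}
\]
is nonempty. For $\xi\in X\coloneqq\prod_nX_n$ with $n$th coordinate $\mu$, put $\eta_n^\xi\coloneqq\mu_e$. Then $\|g.\eta_n^\xi-\eta_n^{g.\xi}\|=\|\mu_e-\mu_{g^{-1}}\|\leq1/n$ as soon as $g^{-1}\in S_n$.
\end{proof}

\subsection{Exponential clocks}

Let $T=(T_y)_{y\in\Gamma}$ be independent exponential random variables of mean one, called \textbf{clocks}. Their joint law is invariant under the shift $(g.T)_y=T_{g^{-1}y}$. For $p\in\Prob(\Gamma)$, the \textbf{winner} $\win_T(p)$ is the point $y$ in the support of $p$ that minimizes $T_y/p(y)$, provided there is exactly one such point. Note that $\win_{g.T}(g.p)=g\win_T(p)$.

\begin{lemma}\label{lem:clocks}
Let $p,q\in\Prob(\Gamma)$.
\begin{enumerate}[(i)]
\item The winner $\win_T(p)$ exists almost surely and has law $p$.
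\item If $p(y)>0$ and $t>0$, then $\PP[\win_T(p)=y\mid T_y=t]\geq1-t/p(y)$.
\item $\PP[\win_T(p)\neq\win_T(q)]\leq\|p-q\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$ with $p(y),q(y)>0$, and put $a_z=\max\{p(z)/p(y),\,q(z)/q(y)\}$ and $a=\sum_za_z$. Both winners equal $y$ exactly when $T_z>a_zT_y$ for all $z\neq y$. Given $T_y=t$, this event has probability $\exp(-(a-1)t)$, so its unconditional probability is $1/a$. For $q=p$ we have $a=1/p(y)$, which gives (i) and (ii).

For (iii), let $d=\|p-q\|/2$. Then $\sum_z\max\{p(z),q(z)\}=1+d$, and hence $1/a\geq\min\{p(y),q(y)\}/(1+d)$. Summing over $y$ shows that the winners agree with probability at least $(1-d)/(1+d)\geq1-2d$.
\end{proof}

\section{Finite and amenable IREs}

Let $\cE\subseteq\{0,1\}^{\Gamma\times\Gamma}$ be the compact metrizable space of equivalence relations on $\Gamma$, with the action $g.r=\{(gx,gy):(x,y)\in r\}$. The $r$-class of $x$ is written $[x]_r$. We treat an IRE as a random element $R$ of $\cE$ with invariant law. By compactness, every sequence of IREs has a subsequence that converges weakly to an IRE.

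A \textbf{rule} is a Borel map $\lambda\colon\cE\to\Prob(\Gamma)$, written $r\mapsto\lambda^r$.

\begin{definition}[\cite{JMPW}]\label{def:ire}
An IRE $R$ is \textbf{finite} (a \textbf{FIRE}) if almost surely it has no infinite class. It is \textbf{amenable} (an \textbf{AIRE}) if there are rules $\lambda_n$ such that, almost surely,
\[
\|g^{-1}.\lambda_n^R-\lambda_n^{g^{-1}.R}\|\longrightarrow0\qquad\text{for all }g\in[e]_R .
\]
\end{definition}

A rule can be applied at any point $x$ by setting $\lambda^r_x\coloneqq x.\lambda^{x^{-1}.r}$, so that $\lambda^{g.r}_{gx}=g.\lambda^r_x$. Its \textbf{defect} at $r$ is
\[
D_S(\lambda,r)\coloneqq\sum_{s\in S\cap[e]_r}\|\lambda^r_e-\lambda^r_s\|.
\]
Call $\lambda$ \textbf{local} if it takes values in $\Prob(F)$ for some $F$ and depends on only finitely many coordinates of $r$. In that case $D_S(\lambda,\cdot)$ is continuous on $\cE$.

\begin{lemma}\label{lem:defect}
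An IRE $R$ is amenable if and only if $\inf_\lambda\EE[D_S(\lambda,R)]=0$ for every $S$. The infimum is unchanged if it is taken over local rules only.
\end{lemma}

\begin{proof}
Rules $\lambda_n$ witness amenability exactly when $D_S(\lambda_n,R)\to0$ almost surely for every $S$. Since $D_S\leq2|S|$, the expectations then tend to zero as well. Conversely, take $S_n\uparrow\Gamma$ and rules with $\EE[D_{S_n}(\lambda_n,R)]\leq2^{-n}$. Then $\sum_nD_{S_n}(\lambda_n,R)<\infty$ almost surely, so $R$ is amenable.

By invariance, replacing $\lambda$ by another rule $\theta$ changes the expected defect by at most $2|S|\,\EE\|\lambda^R-\theta^R\|$. We can make this arbitrarily small with $\theta$ local. First move the mass outside a large set $F\ni e$ to $e$, and then take the conditional expectation given a large finite set of coordinates of $R$. The two errors are small by dominated convergence and martingale convergence, respectively.
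\end{proof}

\begin{proposition}\label{prop:approx}
For every countable group $\Gamma$ we have $\AIRE_\Gamma\subseteq\overline{\FIRE}_\Gamma$.
\end{proposition}

\begin{proof}
Let $R$ be amenable. Given $S$ and $\eps>0$, Lemma \ref{lem:defect} provides a rule $\lambda$ with values in some $\Prob(F)$ and $\EE[D_S(\lambda,R)]\leq\eps$. Take clocks $T$ independent of $R$ and set
\[
R'\coloneqq\{(x,y)\in R:\win_T(\lambda^R_x)=\win_T(\lambda^R_y)\}.
\]
This is an equivariant function of $(R,T)$, hence an IRE. It is finite, because $\win_T(\lambda_x^R)=z$ forces $x\in zF^{-1}$. Invariance and Lemma \ref{lem:clocks}(iii), applied conditionally on $R$, give $\PP[(x,xs)\in R\setminus R']\leq\eps$ for all $x\in\Gamma$ and $s\in S$. As $S\uparrow\Gamma$ and $\eps\to0$, the relations $R'$ therefore converge to $R$ in probability, and hence weakly.
\end{proof}

\section{Limits of FIREs on exact groups}

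On a finite class, a field of small variation can be made equivariant by averaging its translates over the class. Compactness of $M_F$ carries this construction to the limit.

\begin{theorem}\label{thm:exact}
If $\Gamma$ is exact, then $\overline{\FIRE}_\Gamma=\AIRE_\Gamma$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:approx}, it suffices to show that a weak limit $R$ of FIREs $R_n$ is amenable. Fix $S$ and $\eps>0$, and take $\mu\in M_F$ from Proposition \ref{prop:A}. For $r\in\cE$ with finite classes, define $\nu(r)\in M_F$ by
\[
\nu(r)_x\coloneqq\frac1{|[x]_r|}\sum_{y\in[x]_r}(y.\mu)_x .
\]
The map $r\mapsto\nu(r)$ is Borel and equivariant. Every translate $y.\mu$ has variation at most $\eps$, and $[s]_r=[e]_r$ for $s\in[e]_r$. Hence $\nu=\nu(r)$ satisfies
\begin{equation}\label{eq:closed}
\sum_{s\in S\cap[e]_r}\|\nu_e-\nu_s\|\leq\eps .
\end{equation}
This is a closed condition on $(r,\nu)$ in the compact space $\cE\times M_F$. So a subsequence of $(R_n,\nu(R_n))$ converges weakly to a pair $(R,\nu)$ that has invariant law and satisfies \eqref{eq:closed} almost surely.

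Define a rule by $\lambda^R\coloneqq\EE[\nu_e\mid R]$. Invariance of the pair gives $\lambda^R_x=\EE[\nu_x\mid R]$ almost surely, for each $x$. Conditioning \eqref{eq:closed} on $R$ and applying Jensen's inequality, we get $D_S(\lambda,R)\leq\eps$ almost surely. By Lemma \ref{lem:defect}, $R$ is amenable.
\end{proof}

\section{Limits of FIREs on nonexact groups}

\begin{theorem}\label{thm:nonexact}
If $\Gamma$ is not exact, then some sequence of FIREs on $\Gamma$ converges weakly to a nonamenable IRE.
\end{theorem}

In Section \ref{sec:tess} we attach a FIRE $R_w$ to a probability measure $w$, and we convert rules with small defect on $R_w$ into fields with small $w$-average variation. In Section \ref{sec:weights} we use nonexactness to find measures $w$ for which no field in a given $M_F$ has small average variation. Section \ref{sec:limit} combines the two steps.

Call $w\in\Prob(\Gamma)$ \textbf{$(S,K)$-regular} if it is everywhere positive and
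\[
|\log w(xs)-\log w(x)|\leq K\qquad\text{for all }x\in\Gamma,\ s\in S.
\]

\subsection{FIREs from probability measures}\label{sec:tess}

Given $w\in\Prob(\Gamma)$, define $p_x\in\Prob(\Gamma)$ by $p_x(y)\coloneqq w(y^{-1}x)$. The \textbf{center} of $x$ is $c(x)\coloneqq\win_T(p_x)$, and $R_w$ is the relation of having the same center. Since $p_{gx}=g.p_x$, the construction is equivariant in $T$, so $R_w$ is an IRE. By Lemma \ref{lem:clocks}(i), the expected number of points with center $y$ is $\sum_xw(y^{-1}x)=1$. Thus $R_w$ is a FIRE.

The point $x$ is very likely to have center $e$ when $T_e$ is much smaller than $w(x)$. We exploit this by sampling $\log T_e$ uniformly from a long interval that ends at $\log w(x)$. For regular $w$, neighboring points then use almost the same interval, and they usually lie in the same class.

\begin{proposition}\label{prop:key}
Let $w$ be $(S,K)$-regular, let $\lambda$ be a rule with values in $\Prob(F)$, and let $L\geq1$. Then there is $\mu\in M_F$ with
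\[
\sum_{x\in\Gamma}w(x)\nabla_S\mu(x)\leq\frac{(2K+4)|S|}{L}+\exp(L+1)\,\EE[D_S(\lambda,R_w)].
\]
\end{proposition}

\begin{proof}
Write $R=R_w$, and let $\EE_t$ denote expectation given $T_e=t$. The interval $I_x\coloneqq[\exp(-L)w(x),\,w(x)]$ has measure $L$ with respect to $dt/t$, so
\[
\mu_x\coloneqq\frac1L\int_{I_x}\EE_t[\lambda^R_x]\,\frac{dt}t
\]
belongs to $\Prob(xF)$. Fix $x\in\Gamma$ and $s\in S$. By regularity, the symmetric difference of $I_x$ and $I_{xs}$ has $dt/t$-measure at most $2K$. Therefore
\begin{equation}\label{eq:window}
L\|\mu_x-\mu_{xs}\|\leq2K+\int_{I_x\cap I_{xs}}\EE_t\|\lambda^R_x-\lambda^R_{xs}\|\,\frac{dt}t .
\end{equation}

Put $Z_{x,s}\coloneqq\one_{\{c(x)=c(xs)=e\}}\|\lambda^R_x-\lambda^R_{xs}\|$. Probability measures are at distance at most $2$, and $p_x(e)=w(x)$, so Lemma \ref{lem:clocks}(ii) gives
\[
\EE_t\|\lambda^R_x-\lambda^R_{xs}\|\leq\frac{2t}{w(x)}+\frac{2t}{w(xs)}+\EE_t[Z_{x,s}].
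\]
Each of the first two terms contributes at most $2$ to the integral in \eqref{eq:window}. For the third, note that every $t\in I_x$ satisfies $t\leq1$ and $w(x)/t\leq\exp(L)\leq\exp(L+1)\exp(-t)$. As $T_e$ has density $\exp(-t)$, it follows that
\[
w(x)\int_{I_x}\EE_t[Z_{x,s}]\,\frac{dt}t\leq\exp(L+1)\,\EE[Z_{x,s}].
\]
Multiplying \eqref{eq:window} by $w(x)/L$ and using $L\geq1$, we obtain
\begin{equation}\label{eq:edge}
w(x)\|\mu_x-\mu_{xs}\|\leq\frac{2K+4}L\,w(x)+\exp(L+1)\,\EE[Z_{x,s}].
\end{equation}

Finally, shifting the clocks by $x^{-1}$ in the term indexed by $x$ shows that
\[
\sum_{x}\EE[Z_{x,s}]
=\sum_x\EE\big[\one_{\{c(e)=c(s)=x^{-1}\}}\|\lambda^R_e-\lambda^R_s\|\big]
=\EE\big[\one_{\{s\in[e]_R\}}\|\lambda^R_e-\lambda^R_s\|\big].
\]
The proposition follows by summing \eqref{eq:edge} over $x\in\Gamma$ and $s\in S$.
\end{proof}

\subsection{Measures witnessing nonexactness}\label{sec:weights}

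\begin{lemma}\label{lem:weights}
If $\Gamma$ is not exact, then there are $S$ and $K,\kappa>0$ with the following property. For every $F$ there is an $(S,K)$-regular $w\in\Prob(\Gamma)$ such that
\begin{equation}\label{eq:lower}
\sum_{x\in\Gamma}w(x)\nabla_S\mu(x)\geq\kappa\qquad\text{for all }\mu\in M_F.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:A}, there are $S$ and $\kappa>0$ such that no field in any $M_F$ satisfies $\nabla_S\mu\leq2\kappa$ everywhere. Enlarge $S$ to be symmetric. Fix an everywhere positive $q\in\Prob(\Gamma)$ and let $K\coloneqq\max_{s\in S}\log(2/q(s))$.

Now let $F$ be given. By compactness of $M_F$, there is a finite set $A\subseteq\Gamma$ with $\max_{x\in A}\nabla_S\mu(x)>2\kappa$ for all $\mu\in M_F$. The set
\[
\{u\in\RR^A: u\geq\nabla_S\mu\text{ on $A$ for some }\mu\in M_F\}
\]
is convex and disjoint from $(-\infty,2\kappa)^A$. Separate the two sets by a nonzero linear functional $v$ that is bounded above on the latter. Its coefficients must be nonnegative, so we may normalize it to lie in $\Prob(A)$. Then $\sum_xv(x)\nabla_S\mu(x)\geq2\kappa$ for all $\mu\in M_F$.

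To obtain regularity, smooth $v$ by convolution:
\[
w\coloneqq\sum_{k\geq0}2^{-k-1}\,v*q^{*k}\in\Prob(\Gamma),\qquad\text{so that}\qquad w=\tfrac12v+\tfrac12\,w*q .
\]
The bound $w\geq v/2$ gives \eqref{eq:lower}. We also have $w(xg)\geq w(x)q(g)/2$ for all $x,g\in\Gamma$. Hence $w$ is everywhere positive and, since $S$ is symmetric, $(S,K)$-regular.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:nonexact}]
Take $S$, $K$, and $\kappa$ from Lemma \ref{lem:weights}, and fix $L\geq1$ with $(2K+4)|S|/L\leq\kappa/2$. Choose $F_n\uparrow\Gamma$ and let $w_n$ be the measure that the lemma provides for $F_n$. After passing to a subsequence, the FIREs $R_{w_n}$ converge weakly to an IRE $R$.

Let $\lambda$ be any local rule. For all large $n$ it takes values in $\Prob(F_n)$, so Proposition \ref{prop:key} and \eqref{eq:lower} give
\[
\EE[D_S(\lambda,R_{w_n})]\geq\frac\kappa2\exp(-L-1).
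\]
Since $D_S(\lambda,\cdot)$ is continuous, the same inequality holds for $R$. The right side is positive and independent of $\lambda$, so $R$ is not amenable by Lemma \ref{lem:defect}.
\end{proof}

\begin{remark}
The relation $R_w$ is a Voronoi tessellation in which $x$ pays $\log T_y-\log w(y^{-1}x)$ to join $y$. The cost $-\log w$ need not come from a metric, and it changes along our sequence. The proof therefore does not settle the question in \cite[Section 6]{JMPW} of whether ideal Bernoulli Voronoi tessellations are always amenable.
\end{remark}

\end{document}
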